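\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ee}{\mathrm{e}}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}

\title{A Simple Proof of the Tight Bounds\\ for Online Bipartite Edge Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bipartite graph of maximum degree $\Delta$ can be edge colored with $\Delta$ colors. Cohen, Peng and Wajc (FOCS'19) determined how many colors are needed when one side of the graph arrives online and $\Delta=\omega(\log n)$. The answer is $(1+o(1))\Delta$ if $\Delta$ is known in advance, and $(\frac{\ee}{\ee-1}+o(1))\Delta$ if it is not. Blikstad, Svensson, Vintan and Wajc (SOSA'24) later found a simple algorithm for known $\Delta$. The theorem for unknown $\Delta$, which is the main result of Cohen et al., has continued to rest on a multi-phase rounding scheme built from online matching algorithms.

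\medskip

We give a short, self-contained proof of this theorem, including its lower bound, by reducing unknown degree to known degree. Each edge samples one color from a fractional coloring, independently of the other edges. Grouping the colors into blocks then splits the graph into subgraphs whose degree bounds are fixed before the input is seen. The proof also improves the error term and removes the need for an a priori lower bound on $\Delta$.
\end{abstract}

\section{Introduction}

An edge coloring partitions the edges of a graph into matchings, called colors. A graph of maximum degree $\Delta$ needs at least $\Delta$ colors, and K\"onig \cite{konig} showed that this many suffice if the graph is bipartite. When edges must be colored as they are revealed, the greedy algorithm uses at most $2\Delta-1$ colors. Bar-Noy, Motwani and Naor \cite{bmn} proved that greedy cannot be beaten on graphs of very low degree, and conjectured that $(1+o(1))\Delta$ colors suffice for $n$-vertex graphs with $\Delta=\omega(\log n)$. Cohen, Peng and Wajc \cite{cpw} proved the conjecture for bipartite graphs under one-sided vertex arrivals, provided $\Delta$ is known. Their main theorem is that for unknown $\Delta$ the right constant is $\frac{\ee}{\ee-1}\approx 1.582$.

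\paragraph{Our focus.}
We give a simpler proof of that theorem, in the same model. The input is a simple bipartite graph on $n$ vertices, fixed in advance together with its arrival order. The algorithm knows $n$ and the \emph{offline} side. The \emph{online} vertices arrive one at a time, and the edges of each must be colored irrevocably on its arrival. An algorithm is \emph{$\alpha$-competitive} if it uses at most $\alpha\Delta$ colors in expectation.

\subsection{Our Contributions}

Our main contribution is a new proof of the following form of \cite[Theorem 1.4]{cpw}.

\begin{thm}\label{thm:unknown}
There is a randomized online algorithm which, without any information about $\Delta$, uses at most
\[
\frac{\ee}{\ee-1}\,\Delta+O\big(\Delta^{3/4}\log^{1/4}n+\log n\big)
\]
colors, both with probability $1-O(1/n^2)$ and in expectation. It is therefore $(\frac{\ee}{\ee-1}+o(1))$-competitive for $\Delta=\omega(\log n)$. No algorithm for unknown $\Delta=\omega(\log n)$ is $(\frac{\ee}{\ee-1}-\Omega(1))$-competitive.
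\end{thm}

We also prove its companion for known $\Delta$, \cite[Theorem 1.3]{cpw}, with the error term of \cite{simple}.

\begin{thm}\label{thm:known}
If $\Delta$ is known, then $\Delta+O(\Delta^{2/3}\log^{1/3}n)$ colors suffice, both with probability $1-O(1/n^2)$ and in expectation. For all $\Delta\ge2$ and $n\ge4\Delta$, every online algorithm uses $\Delta+\Omega(\sqrt\Delta)$ colors in expectation on some input.
\end{thm}

\noindent\textbf{Remark 1.} The algorithm of \cite{cpw} for unknown $\Delta$ takes as input a lower bound $\Delta'\le\Delta$ with $\Delta'=\Omega(\log n)$, and has ratio $\frac{\ee}{\ee-1}+O(((\log n)/\Delta')^{1/12})$. Theorem~\ref{thm:unknown} needs no such input, and its error term in this range is $O(((\log n)/\Delta)^{1/4})$.

\smallskip

\noindent\textbf{Remark 2.} Apart from Markov's inequality and elementary estimates, the only result we use without proof is the Birkhoff--von Neumann theorem. We do not revisit the extensions to multigraphs and to non-bipartite fractional coloring that also appear in \cite{cpw}.

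\subsection{Techniques}

Like Cohen et al., we compute a fractional edge coloring and round it online. Most of the simplification is in the rounding.

\paragraph{Online Rounding.}
The scheme of \cite{cpw} rounds each color separately, using an online matching algorithm from \cite{cw}. Since an edge may then be picked by several colors, the scheme rounds only a small random sample of the colors, computes a new fractional coloring of the uncolored edges, and repeats. Its analysis bounds the repeated picks by negative association, tracks the uncolored degree from above and below in every phase, and accounts for a final greedy step.

We instead round to \emph{blocks} of colors. In a fractional coloring, a block of $W$ colors carries mass at most $W$ at each vertex. So if every edge independently samples a color and joins that color's block, the block receives a subgraph of maximum degree not much more than $W$. This bound depends only on the block and not on $\Delta$. Hence each subgraph can be handed to an algorithm for known degree, with a private palette of slightly more than $W$ colors. There is one fractional coloring and one round of sampling, and with high probability no edge is left over. Letting the blocks grow slowly removes the need for $\Delta'$.

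Inside a block we use the algorithm of Blikstad, Svensson, Vintan and Wajc \cite{simple}. We include its full analysis, which is their negative correlation argument, condensed to a single supermartingale inequality.

\paragraph{Fractional Algorithm.}
We use the bounded water-filling algorithm of \cite{cpw}. We also use their observation that a gap in the loads forces the colors beyond the gap to be filled at the maximum rate. They go on to bound the position of the gap and the mass beyond it, and then optimize. We bound each edge's contribution to the most loaded colors directly, and the constant $\frac{\ee}{\ee-1}$ comes out of one integral.

\paragraph{Lower Bounds.}
Our hard instance for unknown $\Delta$ is a smaller variant of the one in \cite{cpw}. Their linear program and its dual solution become a single count of edges, which applies directly to randomized algorithms and to large degrees. For known $\Delta$, they invoke a lower bound for online matching in regular graphs \cite{cw}. We adapt the random regrouping idea behind that bound to give a direct proof.

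\subsection{Related Work}

\paragraph{Online Edge Coloring.}
The closest works are \cite{cpw} and \cite{simple}. The latter treats only known $\Delta$. After progress in \cite{sw,klsst}, the conjecture of Bar-Noy et al.\ was proved for general graphs under edge arrivals \cite{easy}, and then with a deterministic algorithm \cite{sharp}, in both cases for known $\Delta$. The paper \cite{easy} also considers unknown $\Delta$ in general graphs, by supplying a new matching algorithm to the rounding framework of \cite{cpw}. We know of no earlier proof of the $\frac{\ee}{\ee-1}$ upper bound for unknown $\Delta$ that avoids this framework.

\paragraph{Random Splitting.}
Splitting the edges uniformly at random and giving each part its own palette is a standard way to reduce a known degree; see, e.g., \cite{ks,gs}. Our reduction is a non-uniform version of this idea, in which an online fractional coloring supplies the probabilities.

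\section{The Fractional Relaxation}

We use the relaxation introduced in \cite{cpw}. Colors are positive integers, and $[k]=\{1,\dots,k\}$. A \emph{fractional edge coloring} assigns a mass $x_{e,c}\ge0$ to each edge $e$ and color $c$, such that
\[
\sum_c x_{e,c}=1\quad\text{for every edge } e,
\qquad\qquad
\sum_{e\ni w}x_{e,c}\le1\quad\text{for every vertex $w$ and color $c$}.
\]
The second sum is the \emph{load} of $c$ at $w$, denoted $\ell_w(c)$. A color is \emph{used} if some edge gives it positive mass. An online fractional algorithm fixes the masses of each edge on its arrival. Ordinary edge colorings are the case in which all masses are $0$ or $1$.

Throughout, $z^+=\max\{z,0\}$ and $\beta=\frac{\ee}{\ee-1}$, so that $\ln\frac{\beta}{\beta-1}=1$.

\section{The Fractional Online Algorithm}

In Algorithm~\ref{alg:water}, each edge pours its unit of mass into the least loaded colors of its offline endpoint. A cap on the mass per color protects the online endpoint.

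\begin{algorithm}[H]
\caption{Bounded Water Filling (\cite{cpw}, rescaled)}\label{alg:water}
\begin{algorithmic}[1]
\For{each arriving vertex $v$}
  \State let $D$ be the current maximum degree, counting the edges of $v$, and let $k=\lceil\beta D\rceil$.
  \For{each edge $e=uv$}
    \State set $x_{e,c}=\min\{1/D,\,(h-\ell_u(c))^+\}$ for $c\in[k]$, with $h$ chosen so that these sum to $1$.
    \State set $x_{e,c}=0$ for $c>k$, and update the loads.
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

A suitable level $h$ exists because the sum is continuous in $h$, is $0$ at $h=0$, and is $k/D\ge1$ for large $h$.

\begin{thm}\label{thm:fractional}
Algorithm~\ref{alg:water} outputs a fractional edge coloring that uses only colors $1,\dots,\lceil\beta\Delta\rceil$.
\end{thm}

\begin{proof}
We need only show that all loads are at most $1$. An online vertex has at most $D$ edges, each giving at most $1/D$ to any color. So fix an offline vertex $u$ with at least one edge, and write $\ell=\ell_u$. Call the processing of its $i$th edge \emph{step $i$}, and let $D_i,k_i,h_i$ be the values used in that step. Then $D_i\ge i$, and $k_i$ is nondecreasing in $i$.

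Step $i$ applies the same nondecreasing map, $z\mapsto\max\{z,\min\{h_i,z+1/D_i\}\}$, to the load of every color in $[k_i]$. All later colors still have load $0$. Hence $\ell(1)\ge\ell(2)\ge\cdots$ at all times, and two colors of $[k_i]$ that are tied after step $i$ stay tied. Let $M$ be the largest final load, and let $[r]$ be the set of colors attaining it. Let $y_i\le1$ be the mass added to $[r]$ in step $i$, so that $\sum_i y_i=rM$. We claim that
\begin{equation}\label{eq:step}
y_i>0\quad\Longrightarrow\quad y_i\le1-\frac{k_i-r}{D_i}\le\frac ri-(\beta-1).
\end{equation}
The second inequality follows from $k_i\ge\beta D_i$ and $D_i\ge i$. The first is trivial if $k_i\le r$, so suppose $k_i>r$ and consider the loads just after step $i$. We have $\ell(r)>\ell(r+1)$, since a tie would last until the end. Some color $c\le r$ was raised in this step, so $h_i\ge\ell(c)\ge\ell(r)$. Thus the colors $r+1,\dots,k_i$ all remain strictly below $h_i$, which means that each received the full $1/D_i$. This proves \eqref{eq:step}.

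By \eqref{eq:step}, if $y_i>s>0$ then $i<r/(s+\beta-1)$. Therefore
\[
rM=\sum_i y_i=\int_0^1\big|\{i: y_i>s\}\big|\,ds\le\int_0^1\frac{r\,ds}{s+\beta-1}=r\ln\frac{\beta}{\beta-1}=r,
\]
and so $M\le1$.
\end{proof}

\section{Online Rounding by Blocks}

In this section we prove the following rounding theorem. Unlike \cite[Theorem 4.1]{cpw}, it does not require the masses $x_{e,c}$ to be small.

\begin{thm}\label{thm:rounding}
For every deterministic online fractional algorithm $\mathcal A$ there is a randomized online edge coloring algorithm with the following guarantee. If $\mathcal A$ uses only colors in $[k]$ on the input, where $k\le2n$ is not known in advance, then the algorithm uses at most $k+O(k^{3/4}\log^{1/4}n+\log n)$ colors, both with probability $1-O(1/n^2)$ and in expectation.
\end{thm}

Theorems~\ref{thm:fractional} and~\ref{thm:rounding}, with $k=\lceil\beta\Delta\rceil$, give the upper bound of Theorem~\ref{thm:unknown}.

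Our algorithms may \emph{abort}, in which case all remaining edges are colored greedily with fresh colors. This costs at most $2\Delta$ further colors, so an abort probability of $O(1/n^2)$ adds only $O(1/n)$ to the expectation. To bound the probability of aborting we use the following standard Chernoff-type bound, whose short proof is in Appendix~\ref{app:tail}.

\begin{lem}\label{lem:tail}
Let $0<\eps<1/2$, and let $X_1,\dots,X_m$ be random variables with values in $[0,b]$. Suppose that $\mu_1,\dots,\mu_m\ge0$ satisfy $\sum_i\mu_i\le1-2\eps$ and $\E[\prod_{i\in S}X_i]\le\prod_{i\in S}\mu_i$ for all $S\subseteq[m]$. Then $\Pr[\sum_iX_i>1]\le\exp(-\eps^2/b)$.
\end{lem}

\subsection{Coloring One Block}

Suppose first that we have a fixed palette of $K$ colors and that all degrees are somewhat smaller than $K$. For an offline vertex $u$, let $F_u$ be the set of palette colors not yet used at $u$. Let $p_u$ be the uniform distribution on $F_u$, so $p_u(c)=1/|F_u|$ for $c\in F_u$ and $p_u(c)=0$ otherwise. Algorithm~\ref{alg:block} draws the color of each new edge $uv$ from $p_u$, and couples the draws so that they differ at $v$.

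\begin{algorithm}[H]
\caption{Coloring from a Fixed Palette \cite{simple}}\label{alg:block}
\begin{algorithmic}[1]
\For{each arriving vertex $v$, with neighborhood $N(v)$}
  \State if $\sum_{u\in N(v)}p_u(c)>1$ for some color $c$, abort.
  \State draw distinct colors $(c_u)_{u\in N(v)}$ such that each $c_u$ has distribution $p_u$.
  \State give each edge $uv$ the color $c_u$, and update $F_u$ and $p_u$.
\EndFor
\end{algorithmic}
\end{algorithm}

The draw is possible by the Birkhoff--von Neumann theorem \cite{birkhoff}: every doubly stochastic matrix is a convex combination of permutation matrices. Indeed, the matrix $(p_u(c))$ has $d=|N(v)|$ rows summing to $1$ and $K$ columns with sums $s_c\le1$, so $d\le K$. Appending $K-d$ rows with entries $(1-s_c)/(K-d)$ makes it doubly stochastic. A random permutation from the convex combination then supplies the colors $c_u$. The resulting coloring is proper, since the $c_u$ are distinct and $c_u\in F_u$.

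\begin{lem}\label{lem:block}
Let $0<\eps<1/2$. On any fixed input with at most $n$ vertices and maximum degree at most $(1-2\eps)K$, Algorithm~\ref{alg:block} aborts with probability at most $nK\exp(-2\eps^3K)$.
\end{lem}

\begin{proof}
If the algorithm aborts, freeze all the $p_u$. At all times $|F_u|\ge2\eps K$, so $p_u(c)\le1/(2\eps K)$.

Fix a color $c$ and a set $S$ of offline vertices. We claim that $P=\prod_{u\in S}p_u(c)$ is a supermartingale. Condition on the history before some arrival $v$. We may assume that $P>0$ and that the draw takes place, since otherwise $P$ does not change. Let $T=S\cap N(v)$. The events $c_u=c$ for $u\in T$ are disjoint, and any of them makes $P$ zero. If none occurs, then for each $u\in T$ the factor $p_u(c)$ is multiplied by $|F_u|/(|F_u|-1)=1/(1-p_u(c))$. So the expected new value of $P$ is
\[
P\cdot\frac{1-\sum_{u\in T}p_u(c)}{\prod_{u\in T}(1-p_u(c))}\le P,
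\]
because $\prod_i(1-z_i)\ge1-\sum_iz_i$ for $z_i\in[0,1]$. As $P$ starts at $K^{-|S|}$, we have $\E[P]\le K^{-|S|}$ at every fixed time.

Now fix $v$ and $c$, and consider the values $p_u(c)$, $u\in N(v)$, just before $v$ arrives. They satisfy the hypotheses of Lemma~\ref{lem:tail} with $\mu_u=1/K$ and $b=1/(2\eps K)$. Hence their sum exceeds $1$ with probability at most $\exp(-2\eps^3K)$. A union bound over $v$ and $c$ completes the proof.
\end{proof}

\subsection{The Rounding Scheme}

Let $L=\lceil2\ln n\rceil$. For each integer $j\ge5$, define a palette size, a degree bound and a block width by
\[
K_j=j^3L,\qquad d_j=(1-2/j)K_j,\qquad W_j=(1-4/j)K_j.
\]
Cut the colors $1,2,3,\dots$ of the fractional algorithm into consecutive blocks $B_5,B_6,\dots$ with $|B_j|=W_j$. Block $j$ has a subgraph $G_j$, initially empty, and its own copy of Algorithm~\ref{alg:block} with a private palette of $K_j$ colors. A copy is started when it first receives an edge.

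\begin{algorithm}[H]
\caption{Rounding by Blocks}\label{alg:round}
\begin{algorithmic}[1]
\For{each arriving vertex $v$}
  \State run $\mathcal A$ to obtain the masses $x_{e,c}$ of the edges of $v$.
  \State independently place each edge $e$ of $v$ in one subgraph, choosing $G_j$ with probability $\sum_{c\in B_j}x_{e,c}$.
  \State if some $G_j$ now has a vertex of degree greater than $d_j$, abort.
  \State for each $j$, pass $v$ and its edges in $G_j$ to copy $j$ of Algorithm~\ref{alg:block}. Abort if that copy does.
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
The palettes are disjoint, so Algorithm~\ref{alg:round} outputs a proper coloring. Let $B_J$ be the block containing color $k$. Only $G_5,\dots,G_J$ can receive edges.

\emph{Number of colors.} The blocks before $B_J$ contain fewer than $k$ colors, and $W_j\ge(j-4)^3L$. Hence $(J-5)^4L/4\le k$, that is, $J\le5+(4k/L)^{1/4}$. Since $K_j=W_j+4j^2L$, the palettes in use have total size at most
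\[
\sum_{j=5}^JK_j\le k+\sum_{j=5}^{J-1}4j^2L+J^3L\le k+3J^3L=k+O(k^{3/4}L^{1/4}+L).
\]

\emph{Probability of aborting.} Fix a vertex $w$ and a block $j$. For each edge $e\ni w$, let $X_e=1/d_j$ if $e$ is placed in $G_j$, and $X_e=0$ otherwise. (For the analysis, let the placements continue after an abort.) The masses $x_{e,c}$ depend only on the input, so the $X_e$ are independent. As all loads are at most $1$,
\[
\sum_{e\ni w}\E[X_e]=\frac1{d_j}\sum_{c\in B_j}\ell_w(c)\le\frac{W_j}{d_j}=\frac{1-4/j}{1-2/j}\le1-\frac2j.
\]
By Lemma~\ref{lem:tail} with $\eps=1/j$ and $b=1/d_j$, the degree of $w$ in $G_j$ exceeds $d_j$ with probability at most $\exp(-d_j/j^2)\le\exp(-2L)\le n^{-4}$.

Now condition on any placement of the edges that respects all the degree bounds. Each $G_j$ is then a fixed input. By Lemma~\ref{lem:block} with $\eps=1/j$, copy $j$ aborts on it with probability at most $nK_j\exp(-2L)\le K_j/n^3$. In total, Algorithm~\ref{alg:round} aborts with probability at most $\sum_{j=5}^J(1+K_j)/n^3$. This is $O(1/n^2)$ by the count above, since $k\le2n$.
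\end{proof}

\paragraph{Application to Known $\Delta$.}
A single block gives the upper bound of Theorem~\ref{thm:known}. If $\Delta<128\ln n$, greedy already meets the bound. Otherwise let $\eps=(2(\ln n)/\Delta)^{1/3}\le1/4$, and run Algorithm~\ref{alg:block} with $K=\lceil\Delta/(1-2\eps)\rceil\le(1+4\eps)\Delta+1$ colors. By Lemma~\ref{lem:block}, it aborts with probability at most $nK/n^4=O(1/n^2)$.

\section{Lower Bounds}

In this section we complete the proofs of Theorems~\ref{thm:unknown} and~\ref{thm:known}. Inputs are padded to exactly $n$ vertices by isolated online vertices, which arrive last.

\subsection{Matching Lower Bound for Unknown \texorpdfstring{$\Delta$}{Delta}}

The lower bound of Theorem~\ref{thm:unknown} follows from the next theorem, with any $m$ that is both $\omega(\log n)$ and $o(n)$.

\begin{thm}\label{thm:lower}
Let $m$ be an integer with $3\le m\le n/3$. If a randomized online algorithm, fractional or integral, is $\alpha$-competitive on all $n$-vertex inputs with $m/\ee\le\Delta\le m$, then $\alpha\ge\frac{\ee}{\ee-1}-O(1/m+m/n)$.
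\end{thm}

\begin{proof}
Let $a=\lceil m/\ee\rceil$ and $H=\sum_{i=a+1}^m1/i$. Since $\ln\frac{m+1}{a+1}\le H\le\ln\frac ma$, we have $0\le1-H=O(1/m)$.

Take $N=\lfloor n/3\rfloor$ offline vertices. In round $i=1,\dots,m$, put $d=\max\{i,a\}$, and let $\lfloor N/d\rfloor$ online vertices of degree $d$ arrive with disjoint neighborhoods. Each round has at least $N-m$ edges, and there are at most $N+NH\le2N$ online vertices in all. Let $C_i$ be the number of colors used by the end of round $i$. For $i\ge a$, the maximum degree at that time is exactly $i$. The input could end there, so $\E[C_i]\le\alpha i$.

We count the total mass, which equals the number of edges. Each of the $C_a$ colors used in the first $a$ rounds has mass at most $N$ over the whole input, by the constraints at the offline vertices. In a round $i>a$, at most $C_i-C_a$ other colors receive mass. Each of them receives at most $N/i$, by the constraints at that round's online vertices. Dividing by $N$, we get
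\begin{equation}\label{eq:count}
m\Big(1-\frac mN\Big)\le C_a+\sum_{i=a+1}^m\frac{C_i-C_a}{i}=(1-H)\,C_a+\sum_{i=a+1}^m\frac{C_i}{i}.
\end{equation}
The expectation of the right-hand side is at most $\alpha\big((1-H)a+m-a\big)=\alpha\big((1-1/\ee)m+O(1)\big)$. The theorem follows.
\end{proof}

Inequality \eqref{eq:count} holds for every outcome of the algorithm's coins. So the same bound applies to algorithms that exceed $\alpha\Delta$ colors with probability less than $1/m$, since some outcome then has $C_i\le\alpha i$ for all $a\le i\le m$.

\subsection{Lower Bound for Known \texorpdfstring{$\Delta$}{Delta}}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:known}]
Take $2\Delta$ offline vertices, and let $h=\lfloor\Delta/2\rfloor$. In the first stage, split them into two fixed halves, and give each half $h$ online vertices adjacent to all of it. In the second stage, split them into uniformly random halves $A$ and $B$, and give each half $\Delta-h$ online vertices adjacent to all of it. The graph is $\Delta$-regular, with $4\Delta$ vertices and $2\Delta^2$ edges.

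Let $c$ be one of the $\Delta$ colors at the first online vertex. In the first stage, $c$ covers at most $2h$ offline vertices. Extend these to a set $S_c$ of size exactly $2h$, independently of $A$, and let $Y_c=|S_c\cap A|$. One of $A$ and $B$ contains only $h-|Y_c-h|$ vertices of $S_c$, and in the second stage $c$ covers at most $\Delta-h$ more vertices of that half. So $c$ is given to at most $2\Delta-|Y_c-h|$ edges. Every other color is given to at most $2\Delta$ edges. The total number of colors $C$ therefore satisfies
\[
2\Delta^2\le2\Delta\cdot C-\sum_c|Y_c-h|,
\]
where the sum is over the $\Delta$ colors at the first online vertex. Since $\binom{t}{\lfloor t/2\rfloor}=\Theta(2^t/\sqrt t)$ and $2h\in\{\Delta-1,\Delta\}$, for every $y$ we have
\[
\Pr[Y_c=y]=\binom\Delta y\binom\Delta{2h-y}\Big/\binom{2\Delta}{2h}\le\binom\Delta h^2\Big/\binom{2\Delta}{2h}=O(1/\sqrt\Delta).
\]
Also, $Y_c$ is not constant for any $\Delta\ge2$. Hence $\E|Y_c-h|=\Omega(\sqrt\Delta)$, and so $\E[C]\ge\Delta+\Omega(\sqrt\Delta)$. By averaging, the same holds for some fixed choice of $A$ and $B$.
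\end{proof}

\appendix
\section*{Appendix}

\section{A Probabilistic Inequality}\label{app:tail}

Chernoff bounds under the product condition of Lemma~\ref{lem:tail} go back to \cite{ps}. The proof below is the symmetric polynomial argument of Schmidt, Siegel and Srinivasan \cite{sss}.

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $t=\lceil\eps/b\rceil$, and let $Z$ be the sum of $X_{i_1}\cdots X_{i_t}$ over all sequences of $t$ distinct indices. By hypothesis, $\E[Z]\le(\sum_i\mu_i)^t\le(1-\eps)^{2t}$. Suppose that $\sum_iX_i>1$. After removing at most $t-1$ terms, the remaining sum is still at least $1-(t-1)b\ge1-\eps$. Summing over $i_t$, then over $i_{t-1}$, and so on, we get $Z\ge(1-\eps)^t$. By Markov's inequality, this has probability at most $(1-\eps)^t\le\exp(-\eps^2/b)$.
\end{proof}

\end{document}
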